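# The critical exponent for Wigner integrals over convex sets in several degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth exponent of the Weyl quantization of the indicator function of a convex set $C\subset\mathbb R^{2d}$, $d\ge3$, as an operator from the Feichtinger algebra $M^1$ to the modulation space $M^p$. There is a threshold at $p_*(d)=d-1$. Above it the norm is bounded independently of $C$. Below it, the largest norm over sets of diameter $R$ is $R^{2(d-1)/p-2}$, up to a logarithmic factor. For $p=2$ and $d\ge4$ we obtain polytopes on which the Wigner distribution of a normalized signal has integral at least $cR^{d-3}/\log R$. The exponent $d-3$ is optimal when one of the two interfering signals lies in $M^1$. The edges of these polytopes are placed along a Cantor set tangent to the contact structure of the sphere.

## 1. Introduction

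The cross-Wigner distribution of $f,g\in L^2(\mathbb R^d)$ is
$$W(f,g)(z)=\int_{\mathbb R^d}e^{-2\pi i\xi\cdot y}f(x+y/2)\overline{g(x-y/2)}\,dy,\qquad z=(x,\xi)\in\mathbb R^{2d}.$$
For Schwartz $f$, the function $Wf=W(f,f)$ is real and has total integral $\|f\|_{L^2}^2$. It need not be positive, so its integral over part of phase space may exceed the whole energy. The excess is governed by the Weyl operator $A_C$ with symbol $\mathbf 1_C$, defined by
$$\langle A_Cf,g\rangle=\int_CW(f,g)(z)\,dz,\qquad f,g\in\mathcal S(\mathbb R^d).$$

Flandrin [Fla88] conjectured that there is no excess on convex subsets of the plane. This holds for disks, and for balls in any dimension [LO10], but it fails for squares [DDL20]. The weak form of the conjecture [Ler24, Conj. 8.4.2], stated in $\mathbb R^{2d}$ in [BGNO25, (10.1)], asks whether
$$\int_CWf\le K_d\|f\|_{L^2}^2\qquad\text{for every convex }C\subset\mathbb R^{2d}.\tag{1}$$
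In the plane, (1) was proved with a loss $|C|^\eta$, for arbitrarily small $\eta>0$, in [BGNO25, Thm. 10.1]. The loss has recently been removed.

**Theorem 1.1** ($d=1$, [Tra26]). *The operators $A_C$, with $C\subset\mathbb R^2$ convex, are uniformly bounded on $L^2(\mathbb R)$.*

The same paper reports a heuristic argument, based on the interference of coherent states, which suggests that (1) fails for $d\ge4$. Our goal is to find the size of that interference. A natural measure of it is the norm of $A_C$ from $M^1$, the space of absolutely convergent superpositions of coherent states, to $M^p$. Recall that $M^2=L^2$. We therefore study
$$\mathcal N_{d,p}(R)=\sup\big\{\|A_C\|_{M^1\to M^p}:\ C\subset\mathbb R^{2d}\text{ convex},\ \operatorname{diam}C\le R\big\}.$$

### 1.1 Main results

**Definition 1.2.** For $d\ge3$ and $p\ge1$, the *critical exponent* and the *growth exponent* are
$$p_*(d)=d-1,\qquad \gamma(d,p)=\frac{2(d-1)}p-2 .$$

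These values come from the following count. A coherent state at the origin and one at $2m$ interfere near $m$, with a frequency of size $|m|\approx R$. An edge of $C$ of codimension two has a Fourier coefficient of size $R^{-2}$ at this frequency, provided the frequency is normal to the edge. Such an edge crosses about $R^{2d-2}$ unit cells, and the $\ell^p$ sum of these coefficients is $R^{\gamma(d,p)}$.

The normality condition asks that the edge be tangent to a non-integrable distribution of hyperplanes, which is impossible for a smooth edge. We show that a fractal family of edges meets the condition at the cost of a logarithm, and that no convex set does better than the count predicts.

**Theorem 1.3** (Above the critical exponent). *Let $d\ge3$ and $p>p_*(d)$. Then $\|A_C\|_{M^1\to M^p}\lesssim_{d,p}1$ for every convex set $C\subseteq\mathbb R^{2d}$.*

**Theorem 1.4** (Below the critical exponent). *Let $d\ge3$ and $1\le p<p_*(d)$. For all large $R$,*
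$$\frac{R^{\gamma(d,p)}}{(\log R)^{2-2/p}}\ \lesssim_{d,p}\ \mathcal N_{d,p}(R)\ \lesssim_{d,p}\ R^{\gamma(d,p)}.$$

In particular $\mathcal N_{d,1}(R)\asymp R^{2d-4}$. For $p=2$ and $d\ge4$ we get
$$\Big|\int_CW(f,g)\Big|\lesssim_d R^{d-3}\,\|f\|_{M^1}\|g\|_{L^2}\qquad(\operatorname{diam}C\le R),$$
with the best possible exponent. The same rate is reached by Wigner distributions of single signals, with either sign.

**Theorem 1.5** (Growth of Wigner integrals). *Let $d\ge4$. There is $c_d>0$ such that for all large $R$ there exist a convex polytope $C$ of diameter at most $R$ and nonzero $f_+,f_-\in\mathcal S(\mathbb R^d)$ with*
$$\pm\int_CWf_\pm\ \ge\ c_d\,\frac{R^{d-3}}{\log R}\,\|f_\pm\|_{L^2}^2 .$$

Thus (1) fails for $d\ge4$, even if a loss $(1+|C|)^\eta$ with $\eta<\frac12-\frac3{2d}$ is allowed. Moyal's identity gives $\|A_C\|_{L^2\to L^2}\le|C|^{1/2}$, so this elementary exponent is asymptotically optimal as $d\to\infty$.

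A single set witnesses the failure for all exponents below the threshold.

**Theorem 1.6.** *Let $d\ge3$. There is a closed convex set $C\subset\mathbb R^{2d}$ such that*
$$\{f\in M^1:\ A_Cf\notin M^p\ \text{ for all }1\le p<p_*(d)\}$$
*is a dense $G_\delta$ subset of $M^1$.*

The results are summarized below.

| | $1\le p<d-1$ | $p=d-1$ | $p>d-1$ |
|---|---|---|---|
| $\mathcal N_{d,p}(R)$ | $R^{\gamma(d,p)+o(1)}$ | $O((\log R)^2)$ | $O(1)$ |
| Reference | Theorem 1.4 | Remark 3.6 | Theorem 1.3 |

Our results stop short in three respects. We do not decide uniform boundedness at $p=p_*(d)$. For $p>1$ a logarithmic gap remains in Theorem 1.4. Finally, the upper bounds require one signal in $M^1$: we do not match Theorem 1.5 for two arbitrary $L^2$ signals, and we do not decide (1) for $d=2,3$.

The use of Cantor sets to circumvent non-integrability goes back to Alberti [Alb91] and Balogh [Bal03]; see also [AMM25]. The set in Lemma 3.4 is a finite version of the horizontal self-similar sets of the Heisenberg group [BT05], with a contraction ratio tuned to the number of generations. Lemma 3.2 combines Steiner's formula [Sch14] with the injectivity of strongly monotone maps. The map used there is close to the one defining outer symplectic billiards [ACT24].

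Section 2 fixes the notation. Sections 3.1 and 3.2 contain the lemmas for the upper and lower bounds, respectively. Theorems 1.3–1.5 are proved in Section 3.3, and Theorem 1.6 in Section 3.4.

## 2. Notation and known facts

Throughout, $n=2d$, $\langle z\rangle=(1+|z|^2)^{1/2}$, $J(x,\xi)=(\xi,-x)$ and $\sigma(z,z')=Jz\cdot z'$. We write $B_R$ for the ball of radius $R$ centered at the origin. Implicit constants may depend on $d$ and $p$; other dependences are indicated.

Let $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$, and for $a=(x,\xi)$ let $\varphi_a(y)=e^{2\pi i\xi\cdot y}\varphi(y-x)$. The modulation space $M^p$ consists of the tempered distributions for which
$$\|f\|_{M^p}=\big\|a\mapsto\langle f,\varphi_a\rangle\big\|_{L^p(\mathbb R^n)}<\infty .$$
The spaces $M^p$ are Banach spaces that increase with $p$, and $\|f\|_{M^2}=\|f\|_{L^2}$. We also have the inversion formula $f=\int\langle f,\varphi_a\rangle\varphi_a\,da$. See [Grö01] for these facts.

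Since $|\langle\varphi_a,\varphi_b\rangle|=e^{-\pi|a-b|^2/2}$, inversion and Jensen's inequality give, for every $1$-separated set $\Gamma\subset\mathbb R^n$,
$$\Big(\sum_{a\in\Gamma}|\langle f,\varphi_a\rangle|^p\Big)^{1/p}\lesssim\|f\|_{M^p},\qquad \Big\|\sum_{a\in\Gamma}c_a\varphi_a\Big\|_{L^2}^2\lesssim\sum_{a\in\Gamma}|c_a|^2 .\tag{2}$$
The first constant is independent of $p$. The second inequality is dual to the first with $p=2$.

A Gaussian integration gives, with a unimodular constant $c_{a,b}$,
$$W(\varphi_a,\varphi_b)(z)=c_{a,b}\,2^d\,e^{-2\pi|z-(a+b)/2|^2}\,e^{2\pi i\sigma(a-b,z)}.\tag{3}$$
Hence $|\langle A_C\varphi_a,\varphi_b\rangle|\le1$, and $A_C$ extends continuously from $M^1$ to $M^\infty$. Set
$$V_C(m)=\int_Ce^{-2\pi|z-m|^2}e^{4\pi i\,Jm\cdot z}\,dz .$$
By (3), $|\langle A_C\varphi_a,\varphi_{a+2m}\rangle|=2^d|V_{C-a}(m)|$. The inversion formula, Minkowski's inequality and $\|\varphi_a\|_{M^1}=2^d$ then yield
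$$\|A_C\|_{M^1\to M^p}\asymp\sup_{a}\|A_C\varphi_a\|_{M^p}\asymp\sup_a\|V_{C-a}\|_{L^p}.\tag{4}$$

If $C$ is a compact convex body with smooth boundary, $\nu$ denotes its outer unit normal and $dS$ the surface measure. The subscript $T$ denotes projection onto the tangent space. We write $H\ge0$ for the sum of the principal curvatures. By convexity, $|\nabla_T\nu|\le H$.

## 3. Proofs

### 3.1 Preliminary lemmas: curvature estimates

In this subsection $C$ is a compact convex body with smooth boundary. On $\partial C$ we set
$$\tau(z)=|(Jz)_T|,\qquad d\mu=\big(H+\langle z\rangle^{-1}\big)\,dS .$$
Lemma 3.1 bounds $V_C$ in terms of $\mu$ and $\tau$. Lemmas 3.2 and 3.3 show that the set where $\tau$ is small carries little mass.

**Lemma 3.1.** *For every $m\in\mathbb R^n$,*
$$|V_C(m)|\lesssim\langle m\rangle^{-2n}+\int_{\partial C}e^{-|z-m|^2}\,\langle\tau(z)\rangle^{-2}\,d\mu(z).$$

*Proof.* Since $|V_C|\le1$, we may assume $|m|\ge1$. Let
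$$\Phi(z)=-2\pi|z-m|^2+4\pi i\,Jm\cdot z,\qquad \zeta=\nabla\Phi=4\pi(m-z+iJm).$$
Then $|\zeta|^2=16\pi^2(|z-m|^2+|m|^2)$. The field $X=\bar\zeta/|\zeta|^2$ satisfies $X\cdot\nabla e^\Phi=e^\Phi$ and $|\partial^\beta X|\lesssim_\beta|\zeta|^{-1-|\beta|}$.

Define $a_0=1$ and $a_{k+1}=-\operatorname{div}(a_kX)$. Then $|\partial^\beta a_k|\lesssim_{\beta,k}|\zeta|^{-2k-|\beta|}$, and
$$a_ke^\Phi=\operatorname{div}(a_kXe^\Phi)+a_{k+1}e^\Phi .$$
Applying the divergence theorem $n$ times, we find
$$V_C(m)=\int_{\partial C}b\,e^\Phi\,dS+O(|m|^{-2n}),\qquad b=(a_0+\dots+a_{n-1})\,X\cdot\nu ,$$
where $|b|\lesssim|\zeta|^{-1}$ and $|\nabla_Tb|\lesssim|\zeta|^{-2}+|\zeta|^{-1}H$.

Next let $Z=\bar\zeta_T/\langle\zeta_T\rangle^2$. This field is tangent to $\partial C$, and $Z\cdot\nabla_T\Phi=1-\langle\zeta_T\rangle^{-2}$. Integration by parts on the closed surface $\partial C$ gives
$$\int_{\partial C}b\,e^\Phi\,dS=\int_{\partial C}\big(b\langle\zeta_T\rangle^{-2}-\operatorname{div}_T(bZ)\big)e^\Phi\,dS .$$
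From $\zeta_T=\zeta-(\zeta\cdot\nu)\nu$ we get $|\nabla_T\zeta_T|\lesssim1+|\zeta|H$. Therefore
$$|Z|\le|\zeta|\langle\zeta_T\rangle^{-2},\qquad|\operatorname{div}_TZ|\lesssim(1+|\zeta|H)\langle\zeta_T\rangle^{-2}.$$
The last integrand is thus $O\big((|\zeta|^{-1}+H)\langle\zeta_T\rangle^{-2}e^{-2\pi|z-m|^2}\big)$.

Finally, $\langle z\rangle\lesssim|\zeta|$. Moreover $|\zeta-4\pi iJz|\lesssim|z-m|$, so $\langle\tau(z)\rangle\lesssim\langle\zeta_T\rangle\langle z-m\rangle$. The Gaussian absorbs the resulting factor $\langle z-m\rangle^2$. ∎

**Lemma 3.2.** *Let $z_0\in\mathbb R^n$. Assume either that $\kappa=\pm1$ and $0<\lambda\le1$, or that $\kappa=0$ and $\lambda=1$. The map*
$$F(z,s)=\lambda(z-z_0)+\kappa Jz+s\nu(z),\qquad(z,s)\in\partial C\times[0,\infty),$$
*is injective, and its Jacobian is at least $\lambda+\lambda^2sH(z)$.*

*Proof.* Convexity gives $\nu(z)\cdot(z-z')\ge0$ for $z,z'\in\partial C$. Since $J$ is skew-symmetric,
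$$\big(F(z,s)-F(z',s')\big)\cdot(z-z')\ge\lambda|z-z'|^2 .$$
Equal values of $F$ therefore force $z=z'$, and then $s=s'$.

For a subspace $E\subset\mathbb R^n$, let $J_E$ be the compression of $J$ to $E$. The Jacobian equals $\det(\lambda+\kappa J_T+s\nabla_T\nu)$, computed on the tangent space. If $\kappa=0$, this is at least $1+sH$.

Let $\kappa=\pm1$. We claim that $\det(\lambda+\kappa J_E)\ge\lambda^k$ whenever $E$ has codimension $k$. The space $E\cap JE$ is $J$-invariant and contributes a factor at least $1$. Its orthogonal complement in $E$ has dimension at most $k$, and $J_E$ is skew-symmetric there. This proves the claim.

Now expand the determinant in a basis of principal directions, with curvatures $k_i\ge0$. It becomes a sum of terms $\big(\prod_{i\in I}sk_i\big)\det(\lambda+\kappa J_{E_I})$, where $E_I$ has codimension $1+|I|$ in $\mathbb R^n$. All terms are nonnegative. Those with $|I|\le1$ already give $\lambda+\lambda^2sH$. ∎

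For $\Lambda,r\in\{1,2,4,\dots\}$ put
$$S_{\Lambda,r}=\{z\in\partial C:\ \Lambda\le\langle z\rangle<2\Lambda,\ \ r\le\langle\tau(z)\rangle<2r\}.$$
These sets partition $\partial C$. They are empty unless $r\le\Lambda$.

**Lemma 3.3.** *Let $R\ge\max\{1,\operatorname{diam}C\}$ and $D=\min\{\Lambda,R\}$. Then:*

1. *$\mu(S_{\Lambda,r}\cap B)\lesssim r/\Lambda$ for every unit ball $B$;*
2. *$\mu(S_{\Lambda,r})\lesssim r^{n-3}D$ if $r\le D$;*
3. *$\mu(S_{\Lambda,r})\lesssim R^{n-2}$ if $\Lambda\ge R$.*

*Proof.* Write $S=S_{\Lambda,r}$ and $s_0(z)=|Jz\cdot\nu(z)|$. Since $\langle z\rangle^2=s_0^2+\langle\tau\rangle^2$, we have $s_0+2r\ge\Lambda$ on $S$.

*Part 1.* Fix $z_1\in S\cap B$. For $z\in S\cap B$ we have $s_0(z)\nu(z)=\pm Jz_1+O(r)$. If $\Lambda\ge8r$, it follows that $\nu(z)$ is within $O(r/\Lambda)$ of the line $\mathbb RJz_1$. The points $z+s\nu(z)$ with $0\le s\le\Lambda/r$ then lie in a tube of bounded cross-section and length $O(\Lambda/r)$. If $\Lambda<8r$, they lie in a ball of bounded radius. In both cases Lemma 3.2 with $\kappa=0$ gives
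$$\int_{S\cap B}\Big(\frac\Lambda r+\frac{\Lambda^2}{2r^2}H\Big)dS\lesssim\frac\Lambda r .$$
So $S\cap B$ has area $O(1)$ and $\int_{S\cap B}H\,dS\lesssim r/\Lambda$, which proves part 1.

*Part 2.* Fix $z_0\in S$, so that $|z-z_0|\le4D$ on $S$, and let $\lambda=r/D$. Split $S$ into two parts according to the sign of $Jz\cdot\nu$. On each part choose $\kappa=\pm1$ such that $\kappa Jz\cdot\nu=-s_0$. For $s_0(z)\le s\le s_0(z)+r$ we have
$$|F(z,s)|\le\lambda|z-z_0|+\tau(z)+r\le7r .$$
Moreover $\int_{s_0}^{s_0+r}s\,ds\ge r\Lambda/4$. By Lemma 3.2,
$$r^n\gtrsim\int_S\big(r\lambda+r\lambda^2\Lambda H\big)\,dS\ge r\lambda^2\Lambda\,\mu(S).$$
Hence $\mu(S)\lesssim r^{n-3}D^2/\Lambda\le r^{n-3}D$.

*Part 3.* Lemma 3.2 with $\kappa=0$ and $0\le s\le R$ gives $\int_{\partial C}(R+R^2H)\,dS\lesssim R^n$. Since $\langle z\rangle^{-1}\le R^{-1}$ on $S$, the claim follows. ∎

### 3.2 Preliminary lemmas: the extremal polyhedra

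We need many points on the sphere whose mutual displacements are tangent to the contact structure, up to a quadratic error.

**Lemma 3.4.** *Let $u\in\mathbb R^n$ be a unit vector and $0<\varepsilon\le1/8$. There are constants $c_0>0$ and $K_0\ge1$, depending only on $d$ and $\varepsilon$, with the following property. For every integer $N\ge2$ there is a set $\Theta$ of $N^22^{(n-2)N}$ unit vectors within distance $\varepsilon$ of $u$ such that, for distinct $\theta,\theta'\in\Theta$,*
$$|\theta-\theta'|\ge c_02^{-N},\qquad|\sigma(\theta,\theta')|\le K_0N^2|\theta-\theta'|^2 .$$

*Proof.* Let $E=\{u,Ju\}^\perp$, a $J$-invariant space of dimension $n-2$. Let $\mathcal D\subset E$ be the vertex set of a unit cube with one vertex at the origin. Fix a small $\eta=\eta(d,\varepsilon)>0$; constants in this proof may depend on it. Put $\lambda=\frac12(1-1/N)$.

**Step 1.** *A horizontal Cantor set.* Consider the sums $w=\sum_{j=1}^Nw_j$ with digits $w_j\in\eta\lambda^j\mathcal D$. Suppose that the digits of $w$ and $w'$ first differ at the index $j$. Looking at one coordinate in which they differ, we find
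$$|w-w'|\ge\eta\Big(\lambda^j-\sum_{i=j+1}^N\lambda^i\Big)\ge\eta\max\Big\{\frac{\lambda^j}N,\ \lambda^N\Big\},\qquad \lambda^N\ge2^{-N-2}.\tag{5}$$
In particular the $2^{(n-2)N}$ sums are distinct, and we may define
$$e(w)=\sum_{i<l}\sigma(w_l,w_i).$$

Write $w=q+v$ and $w'=q+v'$, where $q$ is the sum of the first $j-1$ digits. The digits from the $j$-th onwards have total length $O(\lambda^j)$. Hence both $e(w)-e(w')$ and $\sigma(w,w')$ equal $\sigma(v-v',q)+O(\lambda^{2j})$. By (5),
$$|e(w)-e(w')-\sigma(w,w')|\lesssim N^2|w-w'|^2 .\tag{6}$$

**Step 2.** *Rotated copies on the sphere.* Let $\Theta$ consist of the points
$$\theta=e^{\psi J}\hat w,\qquad\hat w=\sqrt{1-|w|^2}\,u+w,\qquad\psi=e(w)+\frac{\eta k}{N^2},\quad 1\le k\le N^2 .$$
The map $(w,\psi)\mapsto\theta$ has injective differential at the origin. If $\eta$ is small, all these points are within $\varepsilon$ of $u$, and
$$\delta:=|\theta-\theta'|\asymp|w-w'|+|\psi-\psi'| .$$
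Together with (5), this gives the cardinality and the separation.

Set $\beta=\psi-\psi'-\sigma(w,w')$, so that $|\beta|\lesssim\delta$. We have
$$\sigma(\theta,\theta')=\cos(\psi-\psi')\,\sigma(w,w')-\sin(\psi-\psi')\,\hat w\cdot\hat w'=-\beta+O(\delta^2).$$
By (6), $\beta=\beta_0+\eta(k-k')/N^2$ with $|\beta_0|\lesssim N^2\delta^2$. If $|\beta|\le2|\beta_0|$, we are done. Otherwise $k\ne k'$ and $|\beta|\ge\frac23\eta N^{-2}$, whence $|\beta|\lesssim N^2\beta^2\lesssim N^2\delta^2$. ∎

**Proposition 3.5.** *Let $u$ and $\varepsilon$ be as in Lemma 3.4, and allow constants to depend on $\varepsilon$. For all large $R$ there are a number $\alpha\asymp(\log R)^{-2}$ and a set $\Theta$ of unit vectors within $\varepsilon$ of $u$, such that $R\Theta$ is $1$-separated, $\#\Theta\asymp R^{n-2}(\log R)^2$, and the polyhedron*
$$P=\{z:\ \theta\cdot z+\alpha|J\theta\cdot z|\le R\ \text{ for all }\theta\in\Theta\}$$
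*has the following property. If $C$ is measurable and $C\cap B_{2R}=P\cap B_{2R}$, then*
$$|V_C(R\theta)|\gtrsim\alpha R^{-2}\qquad\text{for all }\theta\in\Theta .\tag{7}$$
*Consequently, uniformly in $1\le p<\infty$,*
$$\|A_C\varphi\|_{M^p}\gtrsim R^{\gamma(d,p)}(\log R)^{-2+2/p}.\tag{8}$$

*Proof.* Let $L=L(d)\ge1$ be a large constant, to be fixed below. Apply Lemma 3.4 with the largest $N$ such that $c_02^{-N}\ge L/R$, and set $\alpha=1/(4K_0N^2)$. Then $2^N\asymp R$, and $1/R\le\alpha\le1$ for large $R$.

Write $\ell_\theta(z)=\theta\cdot z+\alpha|J\theta\cdot z|$. This function is subadditive. For $\theta,\theta'\in\Theta$ and $\delta=|\theta-\theta'|\le1/4$, we have
$$\ell_{\theta'}(R\theta)\le R\Big(1-\frac{\delta^2}2+\alpha K_0N^2\delta^2\Big)=R-\frac{R\delta^2}4,\qquad|\ell_{\theta'}(Y)-\ell_\theta(Y)|\le2\delta|Y| .\tag{9}$$

**Step 1.** *The shape of $P$ near $R\theta$.* Fix $\theta\in\Theta$ and use the orthonormal coordinates
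$$z=R\theta+Y,\qquad Y=y\theta+tJ\theta+w,\qquad w\perp\theta,J\theta .$$
Let $\rho=|(t,w)|$. All the vectors $\theta'\pm\alpha J\theta'$ have positive inner product with $\theta$. Therefore $P=\{y\le-h(t,w)\}$, where $h$ is a maximum of finitely many affine functions. The constraint $\ell_\theta\le R$ shows that $h\ge\alpha|t|$.

Take $y=-\alpha|t|-s$ with $s\ge0$. Then $\ell_\theta(Y)=-s$ and $|Y|\le2\rho+s$. By (9),
$$\ell_{\theta'}(z)-R\le-\frac s2+4\delta\rho-\frac{R\delta^2}4 .$$
The right side is nonpositive if $s=32\rho^2/R$. It is also nonpositive if $s=0$ and $\rho\le L/16$, because either $\delta=0$ or $\delta\ge L/R$. Hence
$$h=\alpha|t|\quad\text{for }\rho\le L/16,\qquad 0\le h\lesssim\alpha\langle\rho\rangle^2\quad\text{everywhere}.\tag{10}$$
The constant in (10), and the constants in Step 2, depend only on $d$.

**Step 2.** *The Fourier coefficient of the edge.* At $m=R\theta$ we have $Jm\cdot z=Rt$. Put $\omega=4\pi R$ and $G(s)=\int_{-\infty}^{-s}e^{-2\pi y^2}dy$. Integrating first in $y$,
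$$V_P(R\theta)=\iint U(t,w)\,e^{i\omega t}\,dt\,dw+O(e^{-R^2}),\qquad U=e^{-2\pi\rho^2}\big(G(h)-G(0)\big).$$
The error is the contribution of the constant $G(0)$. Let $U_0$ be defined like $U$, with $\alpha|t|$ in place of $h$.

By (10) and convexity, $|\partial_th|\lesssim\alpha\langle\rho\rangle^2$. For fixed $w$, the mass of the measure $\partial_t^2h$ on $[t-1,t+1]$ obeys the same bound. Since $G'$ and $G''$ are bounded, the total variation of $\partial_t^2U$ on $\{\rho\ge L/16\}$ is $O(\alpha e^{-cL^2})$ for an absolute $c>0$. The same holds for $U_0$. As $U=U_0$ for $\rho\le L/16$, two integrations by parts in $t$ give
$$\iint(U-U_0)\,e^{i\omega t}\,dt\,dw=O\big(\alpha\omega^{-2}e^{-cL^2}\big).$$

Now $U_0=e^{-2\pi|w|^2}v(t)$, where $v$ is smooth on each closed half-line, $v(0)=0$ and $v'(0^\pm)=\mp\alpha$. On each half-line, the derivatives of $v$ of order at most three are $O(\alpha e^{-t^2})$. Three integrations by parts give
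$$\int v(t)e^{i\omega t}dt=2\alpha\omega^{-2}+O(\alpha\omega^{-3}).$$
Altogether,
$$V_P(R\theta)=\frac{2^{2-d}\alpha}{(4\pi R)^2}\Big(1+O\big(R^{-1}+e^{-cL^2}\big)\Big).$$
We fix $L$ so that the relative error is at most $1/2$ for large $R$.

**Step 3.** *Conclusion.* The sets $C$ and $P$ agree within distance $R$ of $R\theta$, so $V_C(R\theta)-V_P(R\theta)=O(e^{-R^2})$. This proves (7). Applying (2) with $\Gamma=2R\Theta$, we get $\|A_C\varphi\|_{M^p}\gtrsim(\#\Theta)^{1/p}\alpha R^{-2}$, which is (8). ∎

### 3.3 Proofs of the main theorems

By (4), the upper bounds reduce to estimates for $\|V_C\|_{L^p}$ that do not depend on the position of $C$. We may assume that $C$ is a compact convex body with smooth boundary. Indeed, convex sets with empty interior are negligible, and unbounded ones can be intersected with large balls. A bounded convex body is a Hausdorff limit of smooth ones. In each approximation the functions $V$ converge pointwise, so Fatou's lemma applies.

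Let $p<\infty$ and
$$T_{\Lambda,r}=\Big\|r^{-2}\int_{S_{\Lambda,r}}e^{-|z-\,\cdot\,|^2}d\mu(z)\Big\|_{L^p}.$$
By Lemma 3.1,
$$\|V_C\|_{L^p}\lesssim1+\sum_{r\le\Lambda}T_{\Lambda,r}.\tag{11}$$
The integral defining $T_{\Lambda,r}$ has $L^1$ norm $O(\mu(S_{\Lambda,r}))$. By part 1 of Lemma 3.3, its $L^\infty$ norm is $O(r/\Lambda)$. Therefore
$$T_{\Lambda,r}^p\lesssim r^{-2p}(r/\Lambda)^{p-1}\mu(S_{\Lambda,r}).$$
Writing $\gamma=\gamma(d,p)$, parts 2 and 3 of the same lemma give
$$T_{\Lambda,r}\lesssim D^\gamma\Big(\frac rD\Big)^{(n-4-p)/p}\quad(r\le D),\qquad\quad T_{\Lambda,r}\lesssim R^\gamma\Big(\frac Rr\Big)^2\quad(r>D).\tag{12}$$
In the second case necessarily $\Lambda>R=D$.

#### 3.3.1 Above the critical exponent

*Proof of Theorem 1.3.* Since the spaces $M^p$ increase with $p$, we may assume $p<\infty$. Take $R$ so large that $D=\Lambda$ for every nonempty $S_{\Lambda,r}$. The first bound in (12) is largest at $r=\Lambda$ or at $r=1$. Hence
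$$\sum_{r\le\Lambda}T_{\Lambda,r}\lesssim\log(2\Lambda)\,\big(\Lambda^\gamma+\Lambda^{2/p-1}\big).$$
Both exponents are negative, because $p>d-1\ge2$. The sum over dyadic $\Lambda$ converges, and (11) concludes the proof. ∎

#### 3.3.2 Below the critical exponent

*Proof of Theorem 1.4.* Here $\gamma>0$. Also $n-4-p>0$, because $p<d-1\le2d-4$. Summing (12) over $r$ gives $\sum_rT_{\Lambda,r}\lesssim D^\gamma$. The values $\Lambda\le R$ contribute $O(R^\gamma)$ to (11). A set of diameter at most $R$ meets only a bounded number of the shells $\{\Lambda\le\langle z\rangle<2\Lambda\}$ with $\Lambda>R$, and each contributes $O(R^\gamma)$. This proves the upper bound.

For the lower bound, apply Proposition 3.5 with $\varepsilon=1/8$ and take the polytope
$$C=P\cap[-2R,2R]^n .\tag{13}$$
Its diameter is at most $4\sqrt n\,R$, and it satisfies (8). It remains to replace $R$ by $R/(4\sqrt n)$. ∎

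**Remark 3.6.** At $p=d-1$ we have $\gamma=0$. The same summation gives $\mathcal N_{d,d-1}(R)\lesssim\log R$ for $d\ge4$, and $\mathcal N_{3,2}(R)\lesssim(\log R)^2$.

#### 3.3.3 Growth of Wigner integrals

*Proof of Theorem 1.5.* Let $C$ be the polytope (13), and set
$$g=(\#\Theta)^{-1/2}\sum_{\theta\in\Theta}c_\theta\,\varphi_{2R\theta},$$
where the unimodular constants $c_\theta$ make every $\langle A_C\varphi,c_\theta\varphi_{2R\theta}\rangle$ positive. By (2), $\|g\|_{L^2}\lesssim1$. By (7),
$$\langle A_C\varphi,g\rangle\gtrsim(\#\Theta)^{1/2}\alpha R^{-2}\asymp\frac{R^{d-3}}{\log R}.$$

The diagonal terms are bounded. First, $|\langle A_C\varphi,\varphi\rangle|\le1$. Second, for $\theta,\theta'\in\Theta$ the midpoint of $2R\theta$ and $2R\theta'$ satisfies $\theta\cdot R(\theta+\theta')\ge3R/2$. It is therefore at distance at least $R/2$ from $C\subset\{\theta\cdot z\le R\}$. By (3), $|\langle A_Cg,g\rangle|\lesssim\#\Theta\,e^{-R^2}\lesssim1$.

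The Schwartz functions $f_\pm=\varphi\pm g$ thus satisfy $\|f_\pm\|_{L^2}\lesssim1$ and
$$\pm\int_CWf_\pm=2\langle A_C\varphi,g\rangle+O(1).$$
For $d\ge4$ the first term dominates. Replacing $R$ by $R/(4\sqrt n)$ completes the proof. ∎

### 3.4 A single convex set: Baire category

*Proof of Theorem 1.6.* Choose exponents $1\le p_j\uparrow d-1$ with $p_j<d-1$.

**Step 1.** *Polyhedra with separated normals.* Fix orthonormal vectors $e,e'$. Let $t_j=1-2^{-j}$, and for $j\ge1$ let $s_j=(t_{j-1}+t_j)/2$ and
$$u_j=\cos t_j\,e+\sin t_j\,e',\qquad v_j=-\sin s_j\,e+\cos s_j\,e' .$$
Since $u_i\cdot v_j=\sin(t_i-s_j)$, we have $u_i\cdot v_i\ge2^{-i-3}$, and $u_i\cdot v_j\le-2^{-i-3}$ for $j>i$.

Apply Proposition 3.5 with $u=u_j$ and $\varepsilon=2^{-j-5}$, obtaining a polyhedron $P_j$ at scale $R_j$. Choose $R_j$ so large that $\alpha\le2^{-j-5}$ and that the lower bound (8), including its constant, exceeds $j$ for all $p\le p_j$.

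The normals $\theta\pm\alpha J\theta$ defining $P_i$ lie within $2^{-i-4}$ of $u_i$. They therefore have positive inner product with $v_i$, and negative inner product with every $v_j$, $j>i$.

**Step 2.** *Gluing.* We choose $a_j=D_jv_j$ inductively, with $D_j$ large. By the sign conditions we can arrange that, for all $i<j$,
$$a_j+B_{2R_j}\subset a_i+P_i\qquad\text{and}\qquad a_i+B_{2R_i}\subset a_j+P_j .$$
The closed convex set $C=\bigcap_j(a_j+P_j)$ then satisfies $(C-a_j)\cap B_{2R_j}=P_j\cap B_{2R_j}$ for every $j$. By (8) and (4), $A_C$ is unbounded from $M^1$ to $M^p$ for every $p<d-1$.

**Step 3.** *Genericity.* Fix $p<d-1$. Since $A_C:M^1\to M^\infty$ is continuous, Fatou's lemma shows that the sets
$$F_k=\{f\in M^1:\ \|A_Cf\|_{M^p}\le k\},\qquad k\ge1,$$
are closed. They are also convex and symmetric. If one of them had an interior point, it would contain a ball centered at the origin, contradicting Step 2.

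By Baire's theorem, $\{f\in M^1:A_Cf\notin M^p\}$ is a dense $G_\delta$ set. The set in the statement is the intersection of these sets over $p=p_j$, and so it is a dense $G_\delta$ set as well. ∎
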